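\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tr}[1]{\vert#1\vert_{\Sigma}}

\begin{document}
\title[Carleman estimates with jumps by integration by parts]
{Carleman estimates across an anisotropic interface:\\
a proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Carleman estimate of Le~Rousseau and Lerner for
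elliptic operators whose anisotropic coefficients jump across a hypersurface.
It uses a Rellich identity on each side of the interface and a Caccioppoli
inequality across it. No Fourier transform, factorization or freezing of
coefficients is needed. A separate short argument, based on Plancherel's
formula, recovers the sharp condition on the weight, its convexification, and
non-homogeneous transmission conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Carleman estimates}
Since T.~Carleman's article \cite{Ca}, unique continuation for an operator $P$
has been studied through lower bounds for $\norm{e^{\tau\varphi}Pw}_{L^2}$ that
are uniform in a large parameter $\tau$. When $P$ is elliptic of second order
with real Lipschitz coefficients, integration by parts is enough to prove such
bounds; see Chapter~VIII of L.~H\"ormander's book \cite{Ho} for the method. Our
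aim is to show that it is still enough when the coefficients jump across a
hypersurface.

\subsection{Jump discontinuities}
If one adds the classical estimates on the two sides of an interface, a
quadratic form in the traces is left over. A.~Doubova, A.~Osses and J.-P.~Puel
\cite{DOP} gave it the right sign for scalar coefficients whose jump satisfies a
monotonicity condition; see \cite{FLZ} for a recent use of this method.
J.~Le~Rousseau and L.~Robbiano \cite{LRR} removed that condition in all
dimensions by means of Calder\'on projectors. The general anisotropic estimate
is due to J.~Le~Rousseau and N.~Lerner \cite{LRL}. They factor the conjugated
operator into first-order pseudo-differential operators and estimate the factors
in several microlocal regions.

M.~Di~Cristo, E.~Francini, C.-L.~Lin, S.~Vessella and J.-N.~Wang \cite{DFLVW}
found a proof without symbolic calculus, valid for piecewise Lipschitz
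coefficients. They freeze the tangential variables, carry out the factorization
and the discussion of frequency regions on the Fourier side, and return to
variable coefficients through a fine partition of unity. Complex coefficients
are treated in \cite{BLR,FVW}. A pointwise approach to anisotropic parabolic
operators was announced in the preprint \cite{LZ}; we did not have access to its
full text and cannot compare the arguments.

We go back to the two one-sided estimates, but do not look for a sign in the sum
of their boundary terms. We observe instead that they improve in a layer of
width $1/\tau$ along the interface, and that the improvement is just what is
needed to couple them by ordinary elliptic regularity.

\subsection{Notation and statement of the main result}
The setting is that of \cite{LRL}. An open set $\Omega\subset\R^n$ is the
disjoint union of a smooth hypersurface $\Sigma$ and two open sets $\Omega_\pm$
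whose closures in $\Omega$ are $\Omega_\pm\cup\Sigma$. We write
$H_\pm=\mathbf 1_{\Omega_\pm}$, and $\nu$ for the unit normal to $\Sigma$
directed towards $\Omega_+$. Given smooth, real, symmetric, positive-definite
matrices $A_\pm$ on $\Omega$, put
\[
 A=H_-A_-+H_+A_+,\qquad \cL=-\dive(A\nabla),\qquad \cL_\pm=-\dive(A_\pm\nabla).
\]
The space $\W$ consists of the functions $w=H_-w_-+H_+w_+$, with
$w_\pm\in C^\infty(\Omega)$, that obey the transmission conditions
\begin{equation}\label{trans}
 w_+=w_-,\qquad A_+\nabla w_+\cdot\nu=A_-\nabla w_-\cdot\nu\qquad\text{on }\Sigma.
\end{equation}
For these functions $\cL w=H_-\cL_-w_-+H_+\cL_+w_+$. The weights have the form
\begin{equation}\label{weight}
 \varphi=H_-\varphi_-+H_+\varphi_+,\quad\varphi_\pm\in C^\infty(\Omega),\qquad
 \varphi_+=\varphi_-\ \text{ and }\ \partial_\nu\varphi_\pm>0\ \text{ on }\Sigma.
\end{equation}
The norms of $L^2(\Omega)$ and $L^2(\Sigma)$ are denoted by $\norm{\cdot}$ and
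$\tr{\cdot}$, and the tangential gradient by $\nabla_\Sigma$.

\begin{theorem}[Le~Rousseau--Lerner]\label{main}
Let $K\subset\Omega$ be a compact set such that
\begin{equation}\label{hypK}
 \text{no connected component of $\Omega\setminus\Sigma$ is contained in $K$.}
\end{equation}
One can find a weight $\varphi$ as in \eqref{weight} and $C,\tau_1>0$ for which
\begin{multline}\label{carleman}
 C\norm{e^{\tau\varphi}\cL w}\ge\sum_\pm\Big(
 \tau^{3/2}\norm{H_\pm e^{\tau\varphi}w_\pm}
 +\tau^{1/2}\norm{H_\pm e^{\tau\varphi}\nabla w_\pm}\\
 +\tau^{3/2}\tr{e^{\tau\varphi}w_\pm}
 +\tau^{1/2}\tr{e^{\tau\varphi}\nabla w_\pm}\Big)
\end{multline}
whenever $\tau\ge\tau_1$, $w\in\W$ and $\supp w\subset K$.
\end{theorem}

\begin{rem}
Condition \eqref{hypK} is not written in \cite[Theorem~1.1]{LRL}. The proof
given there concerns supports close to $\Sigma$, for which it is automatic. If
it fails, no weight \eqref{weight} satisfies \eqref{carleman}
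(Proposition~\ref{nec}). Theorem~\ref{main} thus covers every compact set for
which the conclusion is true.
\end{rem}

\begin{rem}
The matrices $A_\pm$ are differentiated only once, so the proof applies without
change when they are locally Lipschitz, as in \cite{DFLVW}.
\end{rem}

\subsection{Sketch of the proof}
We use one smooth weight, with the parameter $\tau$ in $\Omega_-$ and
$\alpha\tau$ in $\Omega_+$. Let $F$, $V_\pm$, $T_\pm$ stand for the squares of
the source, volume and trace terms.

\medskip\noindent
{\bf Step 1: each side separately.} A Rellich identity gives
\[
 V_++T_+\lesssim F+\alpha\tau\tr{\nabla_\Sigma w}^2,\qquad V_-\lesssim F+T_-.
\]
By adding a \emph{bounded} convex function to the phase, we obtain this with
volume terms that gain a whole power of the large parameter in the layer along
$\Sigma$.

\medskip\noindent
{\bf Step 2: the tangential gradient.} Tangential derivatives of $w$ solve a
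divergence-form equation across $\Sigma$. We apply Caccioppoli's inequality to
them, with a cut-off that equals $1$ in $\Omega_+$ and decays at the scale
$1/\tau$ in $\Omega_-$. The error is $\tau^2\int|\nabla w|^2$ over the layer.
Thanks to the gain in Step~1, it is bounded by $V_-$. This leads to
$V_++T_+\lesssim F+V_-$.

\medskip\noindent
{\bf Step 3: absorption.} The transmission conditions give
$T_-\lesssim\alpha^{-1}T_+$. Hence $T_+\lesssim F+\alpha^{-1}T_+$, and we take
$\alpha$ large.

\medskip
The ingredients have a history. Steeper weights on the side of the observation
appear in \cite{LRR,LRL}. Our single multiplier is a form of the energy method
of \cite{CV,Da}. Bounded corrections of a weight are familiar from S.~Alinhac's
ghost weights \cite{Al}, and gains from parameter-dependent convexity from
\cite{KT}. Tangential differentiation is the classical route to boundary
regularity \cite{Ni}. What we believe to be new is their combination in
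Steps~1--3.

The proof occupies Sections~\ref{s.frame}--\ref{s.proof}.
Section~\ref{s.sharp}, on which it does not depend, recovers the finer versions
of the estimate given in \cite{LRL}.

\section{Framework}\label{s.frame}

\subsection{Presentation}
Since $A$ is real, we may assume that $w$ is real-valued. It is always supported
in $K$. A vector field $X$ acts on functions by $Xv=X\cdot\nabla v$. The
constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ never depend on $w$ or
$\tau$.

\begin{lem}\label{l.psi}
Under \eqref{hypK} there exists $\psi\in C^\infty(\Omega)$ with $\pm\psi>0$ in
$\Omega_\pm$ and $\nabla\psi\ne0$ on $K\cup\Sigma$.
\end{lem}

Close to $\Sigma$ the signed distance will do. The general case is a standard
construction, given in the Appendix. We fix $\psi$ and set $N=\nabla\psi$. On
$\Sigma$ we have $\psi=0$ and $N=|N|\nu$.

\subsection{Choice of weight function}
Lemma~\ref{l.point} below provides a number $\beta\ge1$ that depends only on
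$A_\pm$, $\psi$ and $K$. We call $g\in C^\infty(\R)$ \emph{admissible} if
\begin{equation}\label{adm}
 g(0)=0,\qquad g''\ge\beta g'>0\quad\text{on an interval containing }
 \{0\}\cup\psi(K).
\end{equation}
For instance, $g(s)=e^{\beta s}-1$ is admissible. Theorem~\ref{main} will be
proved with
\begin{equation}\label{choice}
 \varphi_-=e^{\beta\psi}-1,\qquad\varphi_+=\alpha(e^{\beta\psi}-1),
 \qquad\alpha\text{ large}.
\end{equation}

\section{Estimates on each side of the interface}\label{s.side}

We fix one side and write $A,\cL,w$ for $A_\pm,\cL_\pm,w_\pm$.

\subsection{A pointwise inequality}
Let $Y=AN$ and $a=AN\cdot N$, so that $a\simeq1$ on $K$. Given
$h\in C^\infty(\R)$, set
\begin{gather*}
 v=e^{h(\psi)}w,\quad f=e^{h(\psi)}\cL w,\qquad
 \rho=h'(\psi),\quad\rho'=h''(\psi),\quad\mu=\rho'/\rho^2,\\
 E=A\nabla v\cdot\nabla v+a\rho^2v^2,\qquad
 R=2(Yv)A\nabla v+(a\rho^2v^2-A\nabla v\cdot\nabla v)Y.
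\end{gather*}

\begin{lem}\label{l.point}
There exists $\beta\ge1$, depending only on $A_\pm,\psi,K$, such that
\begin{equation}\label{point}
 \tfrac14\mu aE\le\dive(R/\rho)+\rho^{-2}f^2
\end{equation}
at every point of $K$ where $0<\beta\rho\le\rho'\le\rho^2/2$.
\end{lem}

\begin{proof}
In this proof the constants do not depend on $h$. Conjugation gives
\begin{equation}\label{conj}
 S:=\dive(A\nabla v)+a\rho^2v=-f+2\rho Yv+\dive(\rho Y)v,
\end{equation}
and $\dive(\rho Y)=a\rho'+O(\rho)$. The second derivatives of $v$ cancel in
$2A\nabla v\cdot\nabla(Yv)-Y(A\nabla v\cdot\nabla v)$, and $Y\rho=a\rho'$.
Therefore
\begin{align}
 \dive R&=2(Yv)S+2a^2\rho\rho'v^2+O(E),\notag\\
 R\cdot N&=2(Yv)^2+a^2\rho^2v^2-aA\nabla v\cdot\nabla v.\label{RN}
\end{align}
We insert these formulas and \eqref{conj} in
$\dive(R/\rho)=\rho^{-1}\dive R-\mu R\cdot N$ and find
\begin{equation}\label{ident}
 \dive(R/\rho)=\mu aE+(4-2\mu)(Yv)^2+2\mu a\rho\,vYv-2\rho^{-1}fYv+O(E/\rho).
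\end{equation}
The two cross terms are bounded by means of
\[
 2a\rho|vYv|\le\tfrac12aE+2(Yv)^2,\qquad
 2\rho^{-1}|fYv|\le\rho^{-2}f^2+(Yv)^2.
\]
This leaves $(Yv)^2$ with the coefficient $3-4\mu>0$. Finally
$1/\rho\le\mu/\beta$, so the remainder in \eqref{ident} is at most
$\frac14\mu aE$ in absolute value if $\beta$ is large.
\end{proof}

\subsection{Estimates with a gain in a layer}
Let $g$ be admissible, $\phi=g(\psi)$ and $0<\epsilon\le1$. Only $\epsilon=1$ is
needed for Theorem~\ref{main}. Define
\begin{gather*}
 V_\pm(\tau)=\int_{\Omega_\pm}\big(\tau+\tau^2e^{-\epsilon\tau|\phi|}\big)
 e^{2\tau\phi}\big(|\nabla w_\pm|^2+\tau^2w_\pm^2\big),\\
 T_\pm(\tau)=\tau\int_\Sigma\big(|\nabla w_\pm|^2+\tau^2w_\pm^2\big),\qquad
 F_\pm(\tau)=\int_{\Omega_\pm}e^{2\tau\phi}(\cL_\pm w_\pm)^2.
\end{gather*}
The term $\tau^2e^{-\epsilon\tau|\phi|}$ is the gain over the usual estimate.

\begin{pro}\label{p.side}
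For large $\tau$, and without any condition on $\Sigma$,
\begin{align}
 V_+(\tau)+T_+(\tau)&\lesssim F_+(\tau)+\tau\tr{\nabla_\Sigma w_+}^2,\label{plus}\\
 V_-(\tau)&\lesssim F_-(\tau)+T_-(\tau).\label{minus}
\end{align}
\end{pro}

\begin{proof}
On the side $\pm$ we choose
\[
 h=\tau g+\tfrac14e^{\mp\epsilon\tau g}.
\]
On $K\cap\overline{\Omega_\pm}$ we have $\pm\phi=|\phi|$, so
$0\le h(\psi)-\tau\phi\le\frac14$. With $g',g''$ evaluated at $\psi$,
\[
 \rho=\tau g'\big(1\mp\tfrac\epsilon4e^{-\epsilon\tau|\phi|}\big),\qquad
 \rho'=\frac{g''}{g'}\rho+\tfrac14(\epsilon\tau g')^2e^{-\epsilon\tau|\phi|}.
\]
Thus $\rho\ge\frac34\tau g'$, $\rho'\ge\beta\rho$ and $\mu\le\frac49+O(1/\tau)$,
and Lemma~\ref{l.point} applies for large $\tau$. Moreover
\[
 \rho\simeq\tau,\qquad\tau^2\mu\simeq\tau+\tau^2e^{-\epsilon\tau|\phi|},\qquad
 E\simeq e^{2\tau\phi}(|\nabla w|^2+\tau^2w^2).
\]
Multiply \eqref{point} by $\tau^2$ and integrate over $\Omega_\pm$, whose outer
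normal on $\Sigma$ is $\mp\nu$. For some $c,C>0$ we get
\[
 cV_\pm(\tau)\pm\int_\Sigma\frac{\tau^2}{\rho|N|}\,R\cdot N\le CF_\pm(\tau).
\]
Since $|R|\lesssim E$, this proves \eqref{minus}. For \eqref{plus}, rewrite
\eqref{RN} as
\begin{equation}\label{q}
 R\cdot N=aE-2q(\nabla v),\qquad q(\xi)=aA\xi\cdot\xi-(AN\cdot\xi)^2.
\end{equation}
The value $q(\xi)$ does not change when a multiple of $N$ is added to $\xi$, and
$v=e^{1/4}w$ on $\Sigma$. Hence $q(\nabla v)=O(|\nabla_\Sigma w|^2)$ on
$\Sigma$, and \eqref{plus} follows.
\end{proof}

\section{Proof of the Carleman estimate}\label{s.proof}

\subsection{The tangential gradient on the interface}

\begin{lem}\label{l.cacc}
Let $\chi\ge0$ be locally Lipschitz in $\Omega$ and equal to $1$ in $\Omega_+$.
For $w\in\W$ supported in $K$ we have, with a constant independent of $\chi$,
\[
 \tr{\nabla_\Sigma w}^2\lesssim\norm{H_+\nabla w}
 \big(\norm{\chi\cL w}+\norm{(\chi+|\nabla\chi|)\nabla w}\big).
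\]
\end{lem}

\begin{proof}
The vector fields $X=N_j\partial_k-N_k\partial_j$, $j<k$, are tangent to
$\Sigma$, and $\sum_X(Xw)^2=|N|^2|\nabla_\Sigma w|^2$ there. Fix one of them and
let $y=Xw$. By the first condition in \eqref{trans}, $y$ is continuous across
$\Sigma$, hence Lipschitz. By the second,
\[
 \int(\cL w)X\zeta=\int A\nabla w\cdot\nabla X\zeta,
 \qquad\zeta\in C_c^\infty(\Omega).
\]
On the right, commute $X$ with $\nabla$ and integrate it by parts in each of
$\Omega_\pm$. There is no boundary term, since $X\cdot\nu=0$. We obtain
\[
 \int A\nabla y\cdot\nabla\zeta=\int G\cdot\nabla\zeta,
 \qquad\text{with }|G|\lesssim|\cL w|+|\nabla w|.
\]
By density we may take $\zeta=\chi^2y$. Ellipticity and Young's inequality then
give Caccioppoli's inequality
$\norm{\chi\nabla y}\lesssim\norm{\chi G}+\norm{y\nabla\chi}$. On the other hand,
\[
 \int_\Sigma|N|y^2=-\int_{\Omega_+}\dive(y^2N)
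 \lesssim\norm{H_+y}\big(\norm{\chi y}+\norm{\chi\nabla y}\big).
\]
As $|y|\lesssim|\nabla w|$, the lemma follows by summing over $X$.
\end{proof}

\subsection{Joining the two sides}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\phi=e^{\beta\psi}-1$, $\epsilon=1$, and $\varphi$ as in \eqref{choice}
with $\alpha\ge1$. Write
\[
 V_+=V_+(\alpha\tau),\quad T_+=T_+(\alpha\tau),\quad
 V_-=V_-(\tau),\quad T_-=T_-(\tau),\quad F=\norm{e^{\tau\varphi}\cL w}^2.
\]
The constants below, and the lower bound on $\tau$, do not depend on $\alpha$.

Let $\chi=H_++H_-e^{2\tau\phi}$. Then $\chi\le e^{\tau\varphi}$. In
$K\cap\Omega_-$ we have
$(\chi+|\nabla\chi|)^2\lesssim\tau^2e^{-\tau|\phi|}e^{2\tau\phi}$, and in
$\Omega_+$ we have $e^{-\alpha\tau|\phi|}e^{2\alpha\tau\phi}\ge1$. The layer
terms of $V_\pm$ therefore give
\[
 \norm{H_-(\chi+|\nabla\chi|)\nabla w}^2\lesssim V_-,\qquad
 (\alpha\tau)^2\norm{H_+\nabla w}^2\le V_+.
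\]
By \eqref{plus}, with the parameter $\alpha\tau$, and Lemma~\ref{l.cacc},
\[
 V_++T_+\lesssim F+\alpha\tau\tr{\nabla_\Sigma w}^2
 \lesssim F+V_+^{1/2}\big(F+V_-+\tau^{-2}V_+\big)^{1/2}.
\]
For large $\tau$, Young's inequality yields
\begin{equation}\label{one}
 V_++T_+\le C_1(F+V_-).
\end{equation}
Since $A_-\nu$ is transverse to $\Sigma$, conditions \eqref{trans} imply
$|\nabla w_-|\lesssim|\nabla w_+|$ on $\Sigma$. Hence
$T_-\lesssim\alpha^{-1}T_+$, and \eqref{minus} gives
\begin{equation}\label{two}
 V_-+T_-\le C_2(F+\alpha^{-1}T_+).
\end{equation}
Fix $\alpha\ge\max(1,2C_1C_2)$. Inserting \eqref{two} in \eqref{one} gives
$V_++T_+\lesssim F$, and then $V_-+T_-\lesssim F$. These two bounds contain
\eqref{carleman}.
\end{proof}

\section{The sharp geometric condition}\label{s.sharp}

The analysis of \cite{LRL} also determines how large the ratio of the slopes
must be. It allows weights that vary along $\Sigma$, and non-zero jumps
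\[
 \theta=w_+-w_-,\qquad\Theta=(A_+\nabla w_+-A_-\nabla w_-)\cdot\nu
 \qquad\text{on }\Sigma.
\]
We now recover these refinements. Here we use the tangential Fourier transform,
and the alternative \eqref{alt} below is taken from \cite{LRL}. The gain in the
layer lets us freeze the coefficients on balls whose size does not depend on
$\tau$.

\subsection{The geometric hypothesis}
On each side let $m_\pm(x,\xi)=q_\pm(\xi)^{1/2}/a_\pm$, with $q$ as in
\eqref{q}. For $\psi=x_n$ these are the symbols $m_\pm$ of \cite{LRL}.

\begin{theorem}\label{sharp}
Let $\psi$ be as in Lemma~\ref{l.psi}, let $g_\pm$ be admissible, and assume
that $\alpha_\pm=g_\pm'(0)$ satisfy
\begin{equation}\label{geo}
 \frac{\alpha_+}{\alpha_-}>\frac{m_+(x,\xi)}{m_-(x,\xi)}
 \qquad\text{for }x\in K\cap\Sigma,\ \xi\notin\R\nu(x).
\end{equation}
There exist $\delta,C,\tau_1>0$ with the following property. Let
$\varphi_\pm=g_\pm(\psi)+\kappa$, where $\kappa\in C^\infty(\Omega;\R)$ and
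$|\nabla\kappa|+|\nabla^2\kappa|\le\delta$ on $K$. For $\tau\ge\tau_1$ and any
$w=H_-w_-+H_+w_+$ supported in $K$, with $w_\pm\in C^\infty(\Omega)$, the
right-hand side of \eqref{carleman} is at most $C(F+J)^{1/2}$, where
\[
 F=\sum_\pm\norm{H_\pm e^{\tau\varphi}\cL_\pm w_\pm}^2,\qquad
 J=\tau\int_\Sigma e^{2\tau\varphi}
 \big(\tau^2|\theta|^2+|\nabla_\Sigma\theta|^2+|\Theta|^2\big).
\]
\end{theorem}

This includes the weights $g_\pm(s)=\alpha_\pm s+bs^2/2$ used in \cite{LRL}.
They are admissible if $b\ge2\beta\max\alpha_\pm$ and $K$ is cut down to
$|\psi|\le\min\alpha_\pm/(2b)$. The quasi-modes showing that the threshold in
\eqref{geo} cannot be lowered are in \cite[Section~5]{LRL}; we do not revisit
them.

For the proof, fix $\epsilon\in(0,1)$ so small that \eqref{geo} remains true
with $\gamma_\pm=(1\mp\epsilon)\alpha_\pm$ in place of $\alpha_\pm$. Put
$z=e^{\tau\kappa}w$. From now on $V_\pm$ and $T_\pm$ denote $V_\pm(\tau)$ and
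$T_\pm(\tau)$ computed for $z$, with $\phi=g_\pm(\psi)$ in $\Omega_\pm$. Setting
$V=V_++V_-$ and $T=T_++T_-$, we have to show that
\begin{equation}\label{goal}
 V+T\lesssim F+J.
\end{equation}
The constants in \eqref{red}--\eqref{G} will be independent of the small number
$\delta$.

\subsection{Convexification}
Repeat Section~\ref{s.side} with the same $h$, with $v=e^{h(\psi)}z$ and
$f=e^{h(\psi)+\tau\kappa}\cL w$, and with
$\tilde N=N+\tau\rho^{-1}\nabla\kappa$ instead of $N$ in the definitions of
$Y,a,E,R$. The gradient of the full phase is $\rho\tilde N$, so \eqref{conj} is
unchanged. Since $\rho\simeq\tau$ and $\mu\rho\ge1$,
\[
 \tilde N-N=O(\delta),\qquad\nabla(\tilde N-N)=O(\delta\mu\rho),\qquad
 \nabla\rho=\rho'\tilde N+O(\delta\mu\rho^2).
\]
The formulas for $\dive(\rho Y)$, $\dive R$ and $R\cdot\nabla\rho^{-1}$ thus
acquire the extra errors $O(\delta\mu\rho^2)$, $O(\delta\mu\rho E)$ and
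$O(\delta\mu E)$ respectively. Each contributes $O(\delta\mu E)$ to
\eqref{ident}. For small $\delta$, \eqref{point} then holds with $\frac18$ in
place of $\frac14$. On $\Sigma$ we have $v=e^{1/4}z$ and
$R\cdot N=aE-2q(\nabla v)+O(\delta E)$, with the same $q$ as before. Hence
\[
 V_++T_+\lesssim F+\tau\tr{\nabla_\Sigma z_+}^2,\qquad V_-\lesssim F+T_-.
\]
As $T_-\lesssim T_++J$, we arrive at
\begin{equation}\label{red}
 V+T\lesssim F+J+\tau\tr{\nabla_\Sigma z_+}^2.
\end{equation}

\subsection{Freezing the coefficients}
If $w$ is multiplied by a fixed smooth function, the new value of $F+J$ is
$O(F+J+\tau^{-1}(V+T))$. By a finite partition of unity, it suffices to prove
\eqref{goal} for $w$ supported near a given point of $K$. Away from $\Sigma$, or
if $n=1$, this is \eqref{red}.

Near a point of $\Sigma$ choose coordinates $(x',t)$ centered at that point, with
$t=\psi$. The operators keep their form, up to a smooth positive factor common
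to both sides, and so do the fluxes. The symbols $m_\pm$ are invariant. Assume
that $\supp w$ lies in the ball of radius $\delta$ and that $\tau\ge1/\delta$.
With $A^0=A_\pm(0)$ we have, on each side,
\begin{gather*}
 e^{\tau\kappa}A\nabla w=A^0\nabla z+G,\qquad-\dive(A^0\nabla z+G)=k,\\
 G=(A-A^0)\nabla z-\tau zA\nabla\kappa,\qquad
 k=e^{\tau\kappa}(\cL_\pm w_\pm-\tau A\nabla w\cdot\nabla\kappa).
\end{gather*}
All derivatives are taken on each side separately. A hat denotes the Fourier
transform in $x'$, with dual variable $\xi\in\R^{n-1}$. Set
\[
 \lambda^2=\tau^2+|\xi|^2,\qquad\ell(t)=\gamma_\pm t\ \text{ for }\pm t\ge0,\qquad
 \norm{y}_r^2=\iint e^{2\tau\ell}\lambda^{2r}|\hat y|^2\,d\xi\,dt.
\]
By convexity $g_\pm(t)\ge\alpha_\pm t$, which gives
$2\ell\le2\phi-\epsilon|\phi|$. The layer term of $V$ therefore controls
$\tau^2\norm{\nabla z}_0^2+\tau^2\norm z_1^2$. It follows that
\begin{equation}\label{err}
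 \norm k_0^2\lesssim F+\delta^2V,\qquad
 \tau\norm G_{1/2}^2\lesssim\delta^2\big(\tau\norm{\nabla z}_{1/2}^2+V\big).
\end{equation}
To check the second bound, cut $A-A^0$ off at the scale $\delta$. The result is
$O(\delta)$, and its tangential gradient is $O(1)=O(\delta\tau)$. Multiplication
by it has norm $O(\delta)$ for $\norm\cdot_0$ and $\norm\cdot_1$, hence for
$\norm\cdot_{1/2}$ by interpolation. For the other term of $G$, use
$\tau\norm\cdot_{1/2}^2\le\norm\cdot_1^2$.

\subsection{Green's formula}
Let $u_\pm$ and $p_\pm$ be the traces of $z$ and $(A^0\nabla z+G)_n$ at
$t=0^\pm$, and let $\nabla^\xi=(i\xi,\partial_t)$. For every smooth $\zeta(t)$,
\begin{equation}\label{green}
 \int_{\R_\pm}(A^0\nabla^\xi\hat z+\hat G)\cdot\overline{\nabla^\xi\zeta}\,dt
 =\int_{\R_\pm}\hat k\,\overline\zeta\,dt\mp\hat p_\pm\overline{\zeta(0)}.
\end{equation}
We make two choices of $\zeta$. The first, $\zeta=e^{2\tau\ell}\hat z$, gives
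\[
 \int e^{2\tau\ell}|\nabla^\xi\hat z|^2dt\lesssim
 \int e^{2\tau\ell}\big(|\hat G|^2+\tau^2|\hat z|^2+|\hat k||\hat z|\big)dt
 +\sum_\pm|\hat p_\pm||\hat u_\pm|.
\]
Multiplying by $\tau\lambda$ and integrating in $\xi$, we get
\[
 \tau\norm{\nabla z}_{1/2}^2\lesssim
 \tau\norm G_{1/2}^2+\tau^2\norm z_1^2+\norm k_0^2+T.
\]
For small $\delta$, \eqref{err} now implies
\begin{equation}\label{G}
 \norm k_0^2+\tau\norm G_{1/2}^2\lesssim F+\delta^2(V+T).
\end{equation}

The second choice is $\zeta=e^{(\sigma m-is)t}$, where $\sigma\in\{-1,1\}$,
$m=m_\pm(0,(\xi,0))$, $a=A^0_{nn}$ and $s=\sum_{j<n}A^0_{nj}\xi_j/a$. Since
$a(m^2+s^2)=\sum_{i,j<n}A^0_{ij}\xi_i\xi_j$, we have
$\nabla^\xi\cdot A^0\nabla^\xi\zeta=0$. Also
$(A^0\nabla^\xi\zeta)_n=\sigma am\zeta$. One more integration by parts turns
\eqref{green} into
\[
 \hat p_\pm-\sigma a_\pm m_\pm\hat u_\pm
 =\pm\int_{\R_\pm}\big(\hat k\,\overline\zeta
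 -\hat G\cdot\overline{\nabla^\xi\zeta}\big)dt.
\]
If $|\zeta|\le e^{\tau\ell-c\lambda|t|}$ on $\R_\pm$ with a fixed $c>0$, the
Cauchy--Schwarz inequality shows that this quantity is $O(M)$, where
\[
 M(\xi)^2=\int_\R e^{2\tau\ell}\big(\lambda^{-1}|\hat k|^2+\lambda|\hat G|^2\big)dt.
\]
This is always the case on $\R_+$ with $\sigma=-1$, so
$\hat p_++a_+m_+\hat u_+=O(M)$. With $\sigma=1$ it is the case on at least one
of the half-lines, because
\begin{equation}\label{alt}
 \max(\tau\gamma_+-m_+,\ m_--\tau\gamma_-)\ge c\lambda.
\end{equation}
Indeed, $m_+/\gamma_+<m_-/\gamma_-$ for $\xi\ne0$. The left-hand side of
\eqref{alt} is thus positive on the compact set $\{\lambda=1,\ \tau\ge0\}$, and
it is homogeneous of degree one. Consequently one of
$\hat p_\pm-a_\pm m_\pm\hat u_\pm$ is $O(M)$. We subtract it from
$\hat p_++a_+m_+\hat u_+$. Since $a_\pm m_\pm\simeq|\xi|$, we find in either case
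\[
 |\xi||\hat u_+|\lesssim M+|\hat p_+-\hat p_-|+|\xi||\hat u_+-\hat u_-|.
\]
By Plancherel's formula and \eqref{G}, with constants independent of $\delta$,
\[
 \tau\tr{\nabla_\Sigma z_+}^2\lesssim\norm k_0^2+\tau\norm G_{1/2}^2+J
 \lesssim F+J+\delta^2(V+T).
\]
For small $\delta$, this and \eqref{red} prove \eqref{goal}, and with it
Theorem~\ref{sharp}.\qed

\section{Necessity of the assumption on the compact set}

\begin{pro}\label{nec}
If $K$ contains a connected component $U$ of $\Omega\setminus\Sigma$, the
conclusion of Theorem~\ref{main} fails for every weight \eqref{weight}.
\end{pro}

\begin{proof}
The set $\overline U$ is compact and $\partial U\subset\Sigma$. Since
$\partial_\nu\varphi_\pm>0$, the maximum of $\varphi$ on $\overline U$ (if
$U\subset\Omega_+$) or its minimum (if $U\subset\Omega_-$) is reached at a point
$x_0\in U$. Thus $\nabla\varphi(x_0)=0$. Let $w(x)=\zeta(\tau^{1/2}(x-x_0))$
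with $0\ne\zeta\in C_c^\infty(\R^n)$. For large $\tau$ this function is
supported in $U$, so it belongs to $\W$, and $\tau(\varphi-\varphi(x_0))=O(1)$
on its support. Hence
$\norm{e^{\tau\varphi}\cL w}\lesssim\tau\norm{e^{\tau\varphi}w}$, which is
incompatible with \eqref{carleman}.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{l.psi}}
We move critical points out of $K$, following the idea of A.~Fursikov and
O.~Imanuvilov \cite{FI}. Glue local defining functions of $\Sigma$, positive in
$\Omega_+$, and the constants $\pm1$ on $\Omega_\pm$ by a partition of unity.
This gives a smooth $\psi_0$ with $\pm\psi_0>0$ in $\Omega_\pm$ and
$\nabla\psi_0\ne0$ on $\Sigma$. By Sard's theorem, the map
$\nabla\log|\psi_0|:\Omega\setminus\Sigma\to\R^n$ has a regular value $\eta$.
The critical set $Z$ of $\psi_1=e^{-\eta\cdot x}\psi_0$ does not meet $\Sigma$
and is the preimage of $\eta$. It is therefore discrete, and it is closed in
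$\Omega$.

Let $U$ be one of the finitely many components of $\Omega\setminus\Sigma$ that
meet the finite set $Z\cap K$. By \eqref{hypK} there is a connected open set
$U'\Subset U$ that contains $Z\cap K\cap U$ and a point outside $K$. Some
diffeomorphism, equal to the identity outside a compact subset of $U'$, carries
the finite set $Z\cap U'$ into the nonempty open set $U'\setminus K$. (If
$n\ge2$, move the points one at a time along paths that avoid the others. If
$n=1$, contract a subinterval.) Let $\Phi$ be the product of these
diffeomorphisms. Then $\psi=\psi_1\circ\Phi^{-1}$ has the sign of $\psi_1$, and
its critical set $\Phi(Z)$ does not meet $K\cup\Sigma$.\qed

\end{document}
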